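\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\ip}[2]{\langle #1 ; #2 \rangle}

\begin{document}
\title{A Short Proof of the Stability Estimates for Self-Decomposable
Laws\thanks{Keywords: self-decomposability, Stein's method, stable laws,
Poincar\'e-type inequality, Wasserstein distances.
MSC 2020: 60E07; 60F05; 26D10.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arras bounded the distance from a probability measure satisfying a weighted
non-local Poincar\'e inequality to a self-decomposable law with finite second
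moment, or to a symmetric $\alpha$-stable law with $\alpha\in(1,2)$. We give an
elementary proof of both estimates, under fewer assumptions. It has two steps:
the Cauchy--Schwarz inequality for the Poincar\'e deficit, and the
differentiation of one characteristic function. Closed forms, Stein kernels and
the regularity theory of the Stein equation are not used. A similar
differentiation gives a stronger form of his Cauchy estimate, as well as the
rates $n^{1-2/\alpha}$ and $n^{-1}$ in his generalized central limit theorems.
\end{abstract}

\section{Introduction}
\subsection{Overview and main results}
\noindent
Stein's method compares two laws through an integration by parts formula which
one of them satisfies exactly and the other approximately. A Poincar\'e
inequality which is almost attained by linear functions is a source of such
approximate formulas. For Gaussian targets, this was made quantitative by means
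of Stein kernels in \cite{CFP}. Arras \cite{A}, building on joint work with
Houdr\'e \cite{AH1,AH2,AH3}, carried the kernel approach over to
self-decomposable targets. Our purpose is to prove his results directly.

A law with characteristic function $\varphi$ is \emph{self-decomposable} (SD) if
$\varphi(\xi)/\varphi(s\xi)$ is a characteristic function for every $s\in(0,1)$.
Such a law is infinitely divisible (ID). As in \cite{A}, ID laws have no Gaussian
component throughout. For a random vector $X$ of $\R^d$ with law $\mu_X$ and a
L\'evy measure $m$, put $\Delta_uf(x)=f(x+u)-f(x)$ and
\[
\cE(f,g)=\E\int\ip{\Delta_uf(X)}{\Delta_ug(X)}\,m(du),
\qquad f,g\in\mathcal C^1_b(\R^d,\R^d).
\]
The Poincar\'e-type inequality under consideration is
\begin{equation}\label{P}
\E\|f(X)\|^2\le\cE(f,f)\quad
\text{for all }f\in\mathcal C^1_b(\R^d,\R^d)\text{ with }\E f(X)=0 .
\end{equation}
It holds when $X$ is ID with L\'evy measure $m$ \cite{Chen}. The main theorem
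reads as follows; the distances are defined in Section \ref{sec:prelim}.

\begin{thm}\label{thm:SD}
Let $\mu$ be a centered SD law on $\R^d$ with finite second moment and L\'evy
measure $\nu$. Let $X$ be centered with $\E\|X\|^2<\infty$, and assume \eqref{P}
for a L\'evy measure $m$ with $\int\|u\|^2m(du)<\infty$. Then
\begin{align*}
d_{W_2}(\mu_X,\mu)\le{}&\frac12\Big(\int\|u\|^2m(du)\Big)^{1/2}
\Big(\int\|u\|^2m(du)-\E\|X\|^2\Big)^{1/2}\\
&+\frac12\int\|u\|^2\,|m-\nu|(du).
\end{align*}
\end{thm}
\noindent
For $m(du)=\omega_X(\|u\|)\nu(du)$, so that $|m-\nu|=|\omega_X-1|\nu$, this is
\cite[Theorem 1.1]{A} with the same constants. Three assumptions made there are
not needed: $\mu_X\ast m\ll\mu_X$, the non-degeneracy of $\mu$, and the product
form of $\nu$ in polar coordinates. The proof is completed in Section
\ref{sec:SD}.

Next, let $\mu_\alpha$ be a symmetric $\alpha$-stable law with spectral measure
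$\lambda$, that is,
\[
\widehat{\mu_\alpha}(\xi)=e^{-N(\xi)^\alpha},\qquad
N(\xi)^\alpha=\int_{\Sp}|\ip\xi y|^\alpha\lambda(dy).
\]
Its L\'evy measure is $\nu_\alpha(du)=r^{-1-\alpha}dr\,\sigma(dy)$, where $u=ry$
and $\sigma/\lambda$ is a constant depending on $\alpha$. It is non-degenerate
exactly when $\kappa:=\min_{\|e\|=1}N(e)^\alpha>0$. Set
$g_R(x)=xe^{-\|x\|^2/R^2}$.

\begin{thm}\label{thm:stable}
Let $\alpha\in(1,2)$ and let $\mu_\alpha$ be non-degenerate. Let $X$ be
integrable and centered, and assume \eqref{P} for a L\'evy measure $m$ with
$\int_{\|u\|>1}\|u\|\,m(du)<\infty$. Assume also that
\begin{equation}\label{delta}
\delta:=\liminf_{R\to\infty}\big(\cE(g_R,g_R)-\E\|g_R(X)\|^2\big)<\infty .
\end{equation}
Then, with $C=c_{\alpha,d}\,\kappa^{-1/\alpha}$ and $c_{\alpha,d}$ depending only
on $\alpha$ and $d$,
\begin{align*}
W_1(\mu_X,\mu_\alpha)\le{}&\Big(C^2\int_{\|u\|\le1}\|u\|^2m(du)
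+4\int_{\|u\|>1}m(du)\Big)^{1/2}\sqrt\delta\\
&+2\int_{\|u\|>1}\|u\|\,|m-\nu_\alpha|(du)
+C\int_{\|u\|\le1}\|u\|^2\,|m-\nu_\alpha|(du).
\end{align*}
\end{thm}
\noindent
For $m=\omega_X\nu_\alpha$, this is \cite[Theorem 1.2]{A}, without absolute
continuity, symmetry of $X$, or a moment of order larger than one. The constant
in \cite{A} is said to depend only on $\alpha$ and $d$. Our formula shows that
this is correct under the normalization $\kappa\ge1$, and Remark \ref{rem:scale}
shows that some normalization is necessary.

In the other results of \cite{A}, both laws are ID, and \eqref{P} can be
bypassed altogether.

\begin{thm}\label{thm:ID}
Let $\mu_X$ and $\mu$ be symmetric ID laws with L\'evy measures $m$ and $\nu$.
Then
\[
d_{W_2}(\mu_X,\mu)\le\frac12\int_{\|u\|\le1}\|u\|^2\,|m-\nu|(du)
+2\int_{\|u\|>1}|m-\nu|(du).
\]
\end{thm}
\noindent
When $\mu$ is a Cauchy law and $m=\omega_X\nu$, this implies
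\cite[Theorem 1.3]{A}. The two terms of that estimate which involve $\mu_X$
disappear, and so do its moment and oscillatory integral conditions.

\begin{thm}\label{thm:CLT}
Let $\alpha\in(0,2)$. Let $(X_j)_{j\ge1}$ be i.i.d., with a symmetric ID law
whose L\'evy measure $\rho$ satisfies
$J:=\int\|u\|^2|\rho-\nu_\alpha|(du)<\infty$. Let $\mu^{(n)}$ be the law of
$n^{-1/\alpha}(X_1+\dots+X_n)$. Then, for all $n\ge1$,
\[
d_{W_2}(\mu^{(n)},\mu_\alpha)\le\tfrac12J\,n^{1-2/\alpha}.
\]
If $\alpha>1$ and $\mu_\alpha$ is non-degenerate, then, with $C$ as in Theorem
\ref{thm:stable},
\[
W_1(\mu^{(n)},\mu_\alpha)\le\tfrac12CJ\,n^{1-2/\alpha}.
\]
\end{thm}
\noindent
This gives the rates of \cite[Theorems 1.4--1.6]{A}; see Remark
\ref{rem:examples}.

\subsection{Literature review and comparison of the proofs}
\noindent
The proofs of Theorems \ref{thm:SD} and \ref{thm:stable} in \cite{A} are the
closest earlier work, and the only earlier proofs known to us. There, absolute
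continuity is used to close the form $\cE$ in $L^2(\mu_X)$. An abstract theorem
on closed forms \cite{AH2,AH3} then produces a Stein kernel, and the discrepancy
of this kernel is estimated. Finally, the kernel is tested against the solution
to a non-local Stein equation, whose existence and regularity come from
\cite{AH1}. Here, Lemma \ref{lem:CS} replaces the closure, the kernel and the
discrepancy, while Lemma \ref{lem:path} replaces the theory of the Stein
equation. Both lemmas are proved in full. For the limit theorems with $\alpha>1$,
\cite{A} also verifies a condition like \eqref{delta} by Fourier asymptotics; we
do not need to.

Each of our tools has antecedents, and the contribution of this note is to show
that they suffice. Lemma \ref{lem:CS} is a non-local version of the approximate
integration by parts formula of Courtade and Fathi \cite[Lemma 2.3]{CF}, which
they derive from the Lax--Milgram theorem. Obtaining such formulas by perturbing
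a near-extremal function is the method of \cite{Serres} for diffusions, and of
\cite{CF} for the logarithmic Sobolev inequality. The case of exact extremals goes
back to \cite{BU,CL}. The truncations $g_R$ are those of \cite{AH2,A}. Lemma
\ref{lem:path} is an integrated form of the generator method of Barbour
\cite{Bar}, as set up for SD laws in \cite{AH1}: our field $F$ is minus the
gradient of the Stein solution. Working with a differential equation for the
characteristic function is an idea of Tikhomirov \cite{Tik}.

Lemma \ref{lem:smooth} is a known gradient estimate, and splitting off the small
jumps is the standard way to prove it; see \cite{SSW}. The interpolation of Lemma
\ref{lem:linear} is due to Houdr\'e, P\'erez-Abreu and Surgailis \cite{HPAS}. For
related Wasserstein bounds, see \cite{BP,Aut}. The rate $n^{1-2/\alpha}$ for
Pareto-type summands, which need not be ID, is obtained in \cite{Xu,CNXY}.

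\subsection{Organization}
\noindent
Section \ref{sec:prelim} contains the two main lemmas. Sections \ref{sec:SD} and
\ref{sec:stable} deduce Theorems \ref{thm:SD} and \ref{thm:stable}. Section
\ref{sec:ID} treats Theorems \ref{thm:ID} and \ref{thm:CLT}. A routine
approximation of test functions is recalled in the appendix.

\section{Notations and Preliminaries}\label{sec:prelim}
\noindent
The space $\mathcal C^1_b$ consists of the bounded $\mathcal C^1$ functions with
bounded derivatives. For $h:\R^d\to\R$, let $M_0(h)$, $M_1(h)$ and $M_2(h)$ be
the suprema of $|h|$, $\|\nabla h\|$ and $\|\nabla^2h\|_{\mathrm{op}}$. The
distance $d_{W_2}(\mu,\mu')$ is the supremum of $|\int h\,d\mu-\int h\,d\mu'|$
over $h\in\mathcal C^2$ with $M_0(h),M_1(h),M_2(h)\le1$. The distance $W_1$ is
the same supremum over $1$-Lipschitz $h$. In both cases, one may restrict to
$h\in\mathcal C_c^\infty$ (see the appendix). Such an $h$ can be written
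\begin{equation}\label{fourier}
h(x)=\int a(\xi)e^{i\ip\xi x}d\xi,\qquad a\text{ a Schwartz function.}
\end{equation}
The difference of two L\'evy measures and its total variation are defined through
their densities with respect to the sum of the two measures.

In this section, $X$ is integrable and centered. For a L\'evy measure $m$ with
$\int(\|u\|\wedge\|u\|^2)\,m(du)<\infty$ and for
$F\in\mathcal C^1_b(\R^d,\R^d)$, set
\[
D_m(F)=\E\ip X{F(X)}-\E\int\ip u{\Delta_uF(X)}\,m(du).
\]
We extend $D_m$ to complex-valued $F$ by linearity.

Let $Z\sim\mu$ be SD, integrable and centered, with L\'evy measure $\nu$. By the
L\'evy--Khintchine formula \cite[Sections 8 and 25]{Sato},
$\int(\|u\|\wedge\|u\|^2)\,\nu(du)<\infty$ and
\[
\widehat\mu=e^\psi,\qquad
\psi(\xi)=\int\big(e^{i\ip\xi u}-1-i\ip\xi u\big)\nu(du).
\]
By self-decomposability, for each $s\in[0,1]$ there is a random vector $Y_s$ with
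characteristic function $e^{\psi(\xi)-\psi(s\xi)}$. With $Y_s$ independent of
$X$, the laws of $sX+Y_s$ join $\mu$ to $\mu_X$. We differentiate along this
path.

\begin{lem}\label{lem:path}
For $h\in\mathcal C_c^\infty(\R^d)$, define $F\in\mathcal C_b^1(\R^d,\R^d)$ by
\begin{equation}\label{F}
F(x)=\int_0^1\E\,\nabla h(sx+Y_s)\,ds .
\end{equation}
Then $\E h(X)-\E h(Z)=D_\nu(F)$.
\end{lem}

\begin{proof}
Put $F_{s,\xi}(x)=i\xi\,e^{is\ip\xi x+\psi(\xi)-\psi(s\xi)}$. Since $X$ is
integrable and
$\frac d{ds}\psi(s\xi)=\int i\ip\xi u\,(e^{is\ip\xi u}-1)\,\nu(du)$, the product
rule gives
\[
\frac d{ds}\,\E\,e^{is\ip\xi X+\psi(\xi)-\psi(s\xi)}=D_\nu(F_{s,\xi}).
\]
Hence $\E e^{i\ip\xi X}-\E e^{i\ip\xi Z}=\int_0^1D_\nu(F_{s,\xi})\,ds$. Multiply
by $a(\xi)$ from \eqref{fourier} and integrate in $\xi$. As
$F=\int a(\xi)\int_0^1F_{s,\xi}\,ds\,d\xi$, the claim follows from Fubini's
theorem, which applies because $\|F_{s,\xi}\|\le\|\xi\|$ and
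$\|\Delta_uF_{s,\xi}\|\le\|\xi\|\,(2\wedge\|\xi\|\|u\|)$.
\end{proof}

\begin{lem}\label{lem:CS}
Let $\int(\|u\|\wedge\|u\|^2)\,m(du)<\infty$, and assume \eqref{P} and
\eqref{delta}. Then $\delta\ge0$ and, for all $F\in\mathcal C_b^1(\R^d,\R^d)$,
\[
D_m(F)^2\le\delta\,\cE(F,F).
\]
\end{lem}

\begin{proof}
Inequality \eqref{P}, applied to $f-\E f(X)$, says that the bilinear form
\[
Q(f,g)=\cE(f,g)-\E\ip{f(X)}{g(X)}+\ip{\E f(X)}{\E g(X)}
\]
is non-negative on $\mathcal C_b^1(\R^d,\R^d)$. By the Cauchy--Schwarz
inequality,
\[
Q(g_R,F)^2\le Q(g_R,g_R)\,Q(F,F)\le Q(g_R,g_R)\,\cE(F,F).
\]
The Jacobian matrix of $g_R$ is symmetric, and its eigenvalues are among $e^{-t}$
and $(1-2t)e^{-t}$, where $t=\|x\|^2/R^2$. Thus $\|\Delta_ug_R\|\le\|u\|$. Also
$\|g_R(x)\|\le\|x\|$, and $g_R(x)\to x$ as $R\to\infty$. Dominated convergence
now gives $\E g_R(X)\to0$ and $Q(g_R,F)\to-D_m(F)$. The first limit shows that
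$\liminf_RQ(g_R,g_R)=\delta$, and the lemma follows.
\end{proof}

Suppose that the field \eqref{F} satisfies $\|\Delta_uF(x)\|\le w(u)$ for all $x$
and $u$. Writing $D_\nu=D_m+(D_\nu-D_m)$, we obtain from the two lemmas that
\begin{equation}\label{master}
|\E h(X)-\E h(Z)|\le\Big(\delta\int w(u)^2m(du)\Big)^{1/2}
+\int\|u\|\,w(u)\,|m-\nu|(du).
\end{equation}
Theorems \ref{thm:SD} and \ref{thm:stable} correspond to two choices of $w$.

\section{Stability Estimate for SD Laws with Finite Second Moment}\label{sec:SD}
\noindent
\textit{Proof of Theorem \ref{thm:SD}.}
Since $\|\Delta_ug_R\|\le\|u\|$ and $\|g_R(x)\|\le\|x\|$, dominated convergence
shows that \eqref{delta} holds with $\delta=\int\|u\|^2m(du)-\E\|X\|^2$. If
$h\in\mathcal C_c^\infty$ and $M_2(h)\le1$, then \eqref{F} gives
\[
\|\Delta_uF(x)\|\le\int_0^1s\|u\|\,ds=\frac{\|u\|}2 .
\]
Apply \eqref{master} with $w(u)=\|u\|/2$ and take the supremum over $h$. \qed

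\section{Stability Estimate for Symmetric $\alpha$-Stable Laws with
$\alpha\in(1,2)$}\label{sec:stable}
\noindent
For $W_1$, only the gradient of $h$ is controlled. The stable law supplies the
missing derivative.

\begin{lem}\label{lem:smooth}
Let $\alpha\in(1,2)$ and let $Z\sim\mu_\alpha$ be non-degenerate. There is
$K=c'_{\alpha,d}\,\kappa^{-1/\alpha}$ such that $x\mapsto\E b(x+\tau Z)$ is
$K/\tau$-Lipschitz for every $\tau>0$ and every Borel map $b:\R^d\to\R^d$ with
$\|b\|\le1$.
\end{lem}

\begin{proof}
Replacing $b$ by $b(\tau\,\cdot)$, we may take $\tau=1$.

\textit{Step 1: a finite constant.} Let
$\theta(\xi)=\int_{\|u\|\le1}(1-\cos\ip\xi u)\,\nu_\alpha(du)$. This function is
smooth. Its gradient is $O(\|\xi\|)$, its derivatives of higher order are bounded
by $\int_{\|u\|\le1}\|u\|^2\nu_\alpha(du)$, and
\[
\theta(\xi)\ge\kappa\|\xi\|^\alpha-2\nu_\alpha(\{\|u\|>1\}).
\]
So $e^{-\theta}$ is a Schwartz function. Separating small and large jumps, write
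$Z=Z'+Z''$ with independent summands, where $Z'$ has characteristic function
$e^{-\theta}$, hence a Schwartz density $q$. Then
\[
\E b(x+Z)=\int\E b(y+Z'')\,q(y-x)\,dy
\]
is Lipschitz with constant $\int\|\nabla q\|$. The bounds above control this
constant in terms of $\alpha$, $d$, a lower bound on $\kappa$ and an upper bound
on $\lambda(\Sp)$.

\textit{Step 2: the form of the constant.} The function $N$ is a norm. By John's
theorem \cite{John}, there is an invertible matrix $A$ with
$\|\xi\|\le N(A^{T}\xi)\le\sqrt d\,\|\xi\|$ for all $\xi$. In particular,
$\|A\|_{\mathrm{op}}\le\sqrt d\,\kappa^{-1/\alpha}$. The symmetric stable vector
$AZ$ has characteristic function $e^{-N(A^T\xi)^\alpha}$. Its ellipticity
constant is therefore at least $1$. Since $\sum_j|y_j|^\alpha\ge1$ on $\Sp$, its
spectral measure has mass at most $\sum_jN(A^Te_j)^\alpha\le d^2$. Step 1 thus
applies to $AZ$ with a constant depending only on $\alpha$ and $d$. To conclude,
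note that $\E b(x+Z)=\E(b\circ A^{-1})(Ax+AZ)$.
\end{proof}

\noindent
\textit{Proof of Theorem \ref{thm:stable}.}
Here $Y_s$ has the law of $(1-s^\alpha)^{1/\alpha}Z$. Let
$h\in\mathcal C_c^\infty$ with $M_1(h)\le1$. Then $\|F\|\le1$. By Lemma
\ref{lem:smooth} with $b=\nabla h$, the Lipschitz constant of $F$ is at most
\[
K\int_0^1\frac{s\,ds}{(1-s^\alpha)^{1/\alpha}}
\le K\int_0^1\frac{ds}{(1-s)^{1/\alpha}}=\frac{\alpha K}{\alpha-1}=:C .
\]
Apply \eqref{master} with $w(u)=C\|u\|$ for $\|u\|\le1$ and $w(u)=2$ for
$\|u\|>1$. \qed

\begin{rem}\label{rem:scale}
No constant $C$ works for all $\mu_\alpha$ with given $\alpha$ and $d$. Fix a
non-degenerate symmetric $\alpha$-stable vector $Z_0$. Let $\mu_\alpha$ be the
law of $\varepsilon Z_0$, and let $X=2\varepsilon Z_0$ and
$m=2^\alpha\nu_\alpha$. Then \eqref{P} holds, and $\delta=0$ by
\cite[Proposition 4.1]{A}. The test function $\|x\|$ gives
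$W_1(\mu_X,\mu_\alpha)\ge\varepsilon\,\E\|Z_0\|$. With $C$ fixed, the right-hand
side in Theorem \ref{thm:stable} would be $O(\varepsilon^\alpha)=o(\varepsilon)$
as $\varepsilon\to0$. This remark is not used in any proof.
\end{rem}

\section{Cauchy Laws and Rates of Convergence}\label{sec:ID}
\noindent
Let $X$ and $Z$ be symmetric and ID with L\'evy measures $m$ and $\nu$. Their
characteristic functions are $e^{\psi_m}$ and $e^{\psi_\nu}$, where
$\psi_m(\xi)=\int(\cos\ip\xi u-1)\,m(du)$. For $t\in[0,1]$, let $V_t$ have
characteristic function $e^{t\psi_m+(1-t)\psi_\nu}$.

\begin{lem}\label{lem:linear}
For $h\in\mathcal C_c^\infty(\R^d)$ and $h_t(x)=\E h(x+V_t)$,
\[
\E h(X)-\E h(Z)=\int_0^1\!\!\int\frac{h_t(u)+h_t(-u)-2h_t(0)}2\,(m-\nu)(du)\,dt .
\]
\end{lem}

\begin{proof}
For $h(x)=e^{i\ip\xi x}$, this is the identity
\[
e^{\psi_m(\xi)}-e^{\psi_\nu(\xi)}
=\int_0^1\big(\psi_m(\xi)-\psi_\nu(\xi)\big)
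e^{t\psi_m(\xi)+(1-t)\psi_\nu(\xi)}\,dt .
\]
Integrate it against $a(\xi)\,d\xi$. Fubini's theorem applies since
$|\cos\ip\xi u-1|\le2\wedge\|\xi\|^2\|u\|^2$.
\end{proof}

\noindent
\textit{Proof of Theorem \ref{thm:ID}.}
The integrand in Lemma \ref{lem:linear} is bounded in absolute value both by
$\frac12M_2(h)\|u\|^2$ and by $2M_0(h)$. \qed

\medskip
\noindent
\textit{Proof of Theorem \ref{thm:CLT}.}
The law $\mu^{(n)}$ is symmetric and ID, with L\'evy measure
$m=n\,\rho(n^{1/\alpha}\,\cdot)$. The same rescaling leaves $\nu_\alpha$
unchanged, so $\int\|u\|^2|m-\nu_\alpha|(du)=J\,n^{1-2/\alpha}$. Lemma
\ref{lem:linear} yields
\[
\Big|\int h\,d\mu^{(n)}-\int h\,d\mu_\alpha\Big|
\le\frac12J\,n^{1-2/\alpha}\int_0^1M_2(h_t)\,dt .
\]
Since $M_2(h_t)\le M_2(h)$, the first bound follows. Now let $\alpha>1$ and
$\kappa>0$. As $J<\infty$, we have $\int_{\|u\|>1}\|u\|\rho(du)<\infty$, so
$\mu^{(n)}$ has a first moment. The vector $V_t$ is the sum of
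$(1-t)^{1/\alpha}Z$, with $Z\sim\mu_\alpha$, and of an independent vector $V_t'$.
If $M_1(h)\le1$, Lemma \ref{lem:smooth} with $b=\E\nabla h(\cdot+V_t')$ gives
$M_2(h_t)\le K(1-t)^{-1/\alpha}$. The integral of this bound over $(0,1)$ is
$C$. \qed

\begin{rem}\label{rem:examples}
In \cite[Theorems 1.4--1.6]{A}, $\rho(du)=k(r)r^{-1}dr\,\sigma(dy)$, so that
\[
J=\sigma(\Sp)\int_0^\infty r\,|k(r)-r^{-\alpha}|\,dr .
\]
This integral converges on bounded intervals, because $\rho$ and $\nu_\alpha$ are
L\'evy measures. In \cite[Theorem 1.4]{A}, $k(r)-r^{-\alpha}=O(r^{-\beta})$ at
infinity with $\beta>2$, hence $J<\infty$. In \cite[Theorems 1.5 and 1.6]{A},
$k(r)=r^{-\beta}$ on $(0,1]$ and $k(r)=r^{-\alpha}$ on $(1,\infty)$, with
$1\le\alpha<\beta<2$. Hence
$J=\sigma(\Sp)\big(\frac1{2-\beta}-\frac1{2-\alpha}\big)$, and $\alpha=1$ gives
the rate $n^{-1}$ for Cauchy limits. Our constants depend on $\sigma$. So do
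those produced by the proofs in \cite{A}, although the statements there omit this
dependence.
\end{rem}

\section{Appendix}
\noindent
We check that test functions in $\mathcal C_c^\infty$ suffice.

For $d_{W_2}$, take $\chi\in\mathcal C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$
near $0$. If $M_j(h)\le1$ for $j\le2$, then $M_j(\chi(\cdot/R)h)\le1+O(1/R)$ for
$j\le2$. Divide by this factor and mollify at scale $1/R$. The resulting
functions are admissible, and they converge to $h$ pointwise and boundedly.

For $W_1$ between laws with a first moment, let $h$ be $1$-Lipschitz with
$h(0)=0$. Put $\ell_R(x)=(R-\|x\|)_+$. The function $(-\ell_R)\vee(h\wedge\ell_R)$
is $1$-Lipschitz and compactly supported. It is bounded in absolute value by
$\|x\|$ and tends to $h$ pointwise. Its mollifications are $1$-Lipschitz and
converge to it uniformly. In both cases, dominated convergence gives the claim.

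\begin{thebibliography}{99}
\bibitem{A} B. Arras, Some notes on quantitative generalized CLTs with
self-decomposable limiting laws by spectral methods, arXiv:2305.14995.
\bibitem{AH1} B. Arras and C. Houdr\'e, On Stein's method for multivariate
self-decomposable laws with finite first moment, arXiv:1809.02050.
\bibitem{AH2} B. Arras and C. Houdr\'e, On Stein's method for multivariate
self-decomposable laws, arXiv:1907.10050.
\bibitem{AH3} B. Arras and C. Houdr\'e, Covariance representations,
$L^p$-Poincar\'e inequalities, Stein's kernels and high dimensional CLTs,
arXiv:2204.01088.
\bibitem{Aut} A. Autran, Second-order Wasserstein response for L\'evy laws,
arXiv:2610.01411.
\bibitem{Bar} A. D. Barbour, Stein's method for diffusion approximations,
\emph{Probab. Theory Related Fields} 84 (1990).
\bibitem{BU} A. A. Borovkov and S. A. Utev, On an inequality and a related
characterization of the normal distribution, \emph{Theory Probab. Appl.} 28
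(1984).
\bibitem{BP} J.-C. Breton and N. Privault, Wasserstein distance estimates for
jump-diffusion processes, arXiv:2212.04766.
\bibitem{Chen} L. H. Y. Chen, Poincar\'e-type inequalities via stochastic
integrals, \emph{Z. Wahrsch. Verw. Gebiete} 69 (1985).
\bibitem{CL} L. H. Y. Chen and J. H. Lou, Characterization of probability
distributions by Poincar\'e-type inequalities, \emph{Ann. Inst. H. Poincar\'e
Probab. Statist.} 23 (1987).
\bibitem{CNXY} P. Chen, I. Nourdin, L. Xu and X. Yang, Multivariate stable
approximation in Wasserstein distance by Stein's method, arXiv:1911.12917.
\bibitem{CF} T. A. Courtade and M. Fathi, Stability of the Bakry--\'Emery theorem
on $\R^n$, arXiv:1807.09845.
\bibitem{CFP} T. A. Courtade, M. Fathi and A. Pananjady, Existence of Stein
kernels under a spectral gap, and discrepancy bound, arXiv:1703.07707.
\bibitem{HPAS} C. Houdr\'e, V. P\'erez-Abreu and D. Surgailis, Interpolation,
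correlation identities, and inequalities for infinitely divisible variables,
\emph{J. Fourier Anal. Appl.} 4 (1998).
\bibitem{John} F. John, Extremum problems with inequalities as subsidiary
conditions, in \emph{Studies and Essays Presented to R. Courant}, Interscience,
1948.
\bibitem{Sato} K. Sato, \emph{L\'evy Processes and Infinitely Divisible
Distributions}, Cambridge University Press, 1999.
\bibitem{SSW} R. L. Schilling, P. Sztonyk and J. Wang, Coupling property and
gradient estimates of L\'evy processes via the symbol, arXiv:1011.1067.
\bibitem{Serres} J. Serres, Stability of Poincar\'e constant, arXiv:2105.12607.
\bibitem{Tik} A. N. Tikhomirov, On the convergence rate in the central limit
theorem for weakly dependent random variables, \emph{Theory Probab. Appl.} 25
(1980).
\bibitem{Xu} L. Xu, Approximation of stable law in Wasserstein-1 distance by
Stein's method, arXiv:1709.00805.
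\end{thebibliography}
\end{document}
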